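\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\newcommand{\Pt}{\mathcal P}
\newcommand{\PP}{\mathscr P\mathcal P}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\TL}{\mathcal T\!\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\pfitem}[1]{\medskip\noindent #1.}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=11mm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
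\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Undecidability of embedding in diagram categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every finite semigroup embeds in a finite partition monoid. We prove that, in contrast, no algorithm decides whether a finite semigroup embeds in a Brauer, partial Brauer, planar partition, Motzkin or Temperley-Lieb monoid. The same holds for sandwich semigroups in these categories. This is part of a dichotomy for all categories of partitions: if the category is planar or has only blocks of size at most two, then embeddability is undecidable, and otherwise every finite semigroup embeds. When the involution has to be preserved, embeddability of finite regular $*$-monoids is undecidable for every category of partitions, and also for infinite partition monoids. So diagram monoids admit no effective analogue of the Wagner-Preston Theorem. We also show that the least degree of a faithful diagram representation has no computable bound, and that some finite regular $*$-monoid $*$-embeds in an infinite partition monoid but in no finite one.
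\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

The morphisms of a diagram category are set partitions, and they are composed by stacking pictures. These categories came from invariant theory and statistical mechanics \cite{Brauer,TL,Martin}. The six best known are the partition category $\Pt$, the planar partition category $\PP$, the partial Brauer category $\PB$, the Brauer category $\B$, the Motzkin category $\M$ and the Temperley-Lieb category~$\TL$. Their endomorphism monoids have been analysed in great detail, and \DJ ur\dj ev, Dolinka and East~\cite{DDE} carried the analysis over to arbitrary hom-sets by means of sandwich semigroups. Diagram monoids are also the motivating examples in the theory of regular $*$-semigroups \cite{NS,EM}.

Full transformation monoids and symmetric inverse monoids owe their place in semigroup theory to the theorems of Cayley and of Wagner and Preston, which say exactly what they contain. It is natural to ask the same of diagram monoids. Which finite semigroups can be realised by diagrams of a given kind? Which finite regular $*$-semigroups can be realised so that the involution becomes reflection?

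For $\Pt$ the first question is answered by Cayley's Theorem, since $\Pt_n$ contains the full transformation monoid of degree $n$. For the smaller categories, the strongest earlier result that we know is due to Auinger \cite{Auinger}. He proved that the Brauer monoids generate the pseudovariety of all finite monoids, and the Temperley-Lieb monoids that of all finite aperiodic monoids. So the first question has a simple answer once homomorphic images are allowed. Subsemigroups of diagram monoids of small degree were enumerated in \cite{EEFM}. The opposite problem, of representing diagram monoids by transformations, matrices or relations, is treated in \cite{CEM,EJK}.

We show that, apart from the cases covered by Cayley's Theorem, neither question has an effective answer. The results hold for every \emph{category of partitions} $\KK$ in the sense of Banica and Speicher \cite{BS}. There are uncountably many of these \cite{RW}, including the six above.
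\begin{itemize}
\item If $\KK\sub\PP$ or $\KK\sub\PB$, then it is undecidable whether a finite semigroup embeds in some monoid $\KK_n$, or in some sandwich semigroup $\KK_{mn}^\sigma$. For every other $\KK$, all finite semigroups embed (Theorem \ref{t:Cayley}).
\item For every $\KK$, including $\Pt$, it is undecidable whether a finite regular $*$-monoid $*$-embeds in some $\KK_n$. This remains true if infinite partition monoids are allowed (Theorem \ref{t:WP}).
\item The least degree of a faithful representation by Brauer diagrams, or of a faithful $*$-representation by partitions, is not bounded by any computable function of the order of the monoid (Corollary \ref{c:degree}).
\item There is a finite regular $*$-monoid that $*$-embeds in a partition monoid of countable degree, but in none of finite degree (Theorem \ref{t:infinite}).
\end{itemize}
All the undecidability statements come from one recursive inseparability result, Theorem~\ref{t:main}. In particular the Brauer category, which is by far the most tractable of the six for the problems studied in \cite{DDE}, is no exception here.

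The closest precedents are Kublanovsky's theorem that embeddability in finite $0$-simple semigroups is undecidable \cite{HKMST}, and the theorem of Hirsch and Hodkinson on representability of finite relation algebras \cite{HH}. Embeddability in symmetric inverse monoids, on the other hand, is decidable by work of Schein \cite{Schein}. We use two old ideas. The first is to obtain inseparability from machines whose finite runs give finite models, as Gurevich did for semigroups \cite{Gurevich}. The second is to store a map as its graph and to compose graphs by a fixed operation, as in von Neumann's coordinatisation and its application by Lipshitz to modular lattices \cite{Lipshitz}.

The main difficulty is that a monoid of bounded size has to control an arbitrarily long computation. We store the computation in diagrams of rank zero, whose products with one another create nothing new. We then have to recover it from an \emph{arbitrary} faithful representation, which need not respect juxtaposition or planarity. To do this we attach an abelian group to a pair of non-commuting idempotents, and show that certain equations in the monoid force isomorphisms between such groups.

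Section \ref{s:prelim} fixes notation for diagrams and additive relations. Section \ref{s:wirings} constructs the groups and isomorphisms just mentioned, and Section \ref{s:reps} shows that they are present in every representation under consideration. In Section \ref{s:systems} we encode machines by simple combinatorial systems, and in Section \ref{s:monoids} we encode these systems by finite monoids. The main theorems are proved in Section \ref{s:main}.

\section{Preliminaries on diagrams and additive relations}\label{s:prelim}

Diagrams and relations are composed from left to right, as are isomorphisms of abelian groups. Semigroup homomorphisms are written on the left. An \emph{embedding} is an injective semigroup homomorphism, and need not preserve identity elements.

A \emph{regular $*$-semigroup} is a semigroup with a unary operation satisfying $x^{**}=x=xx^*x$ and $(xy)^*=y^*x^*$. A \emph{projection} is an element with $x^2=x=x^*$, and a \emph{$*$-embedding} is an embedding that preserves $*$. In decision problems, finite algebras are given by their operation tables.

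\subsection{Diagram categories}\label{ss:diagrams}

We follow the notation of \cite{DDE}. Let $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The hom-set $\Pt_{mn}$ consists of the partitions of $[m]\cup[n]'$, drawn with $[m]$ as an upper row and $[n]'$ as a lower row. To form $\alpha\beta$, identify the lower row of $\alpha$ with the upper row of $\beta$, and record which outer vertices are connected in the resulting \emph{product graph}. The partition $\alpha^*$ is obtained by exchanging the two rows. The same definitions give a regular $*$-monoid $\Pt_X$ for any set $X$.

A block that meets both rows is a \emph{transversal}, and the \emph{rank} is the number of transversals. A two-element block in the upper row is a \emph{cup}, and one in the lower row is a \emph{cap}. We often use the following fact:
\begin{equation}\label{e:inherit}
\text{upper nontransversals of $\alpha$ and lower nontransversals of $\beta$ are blocks of $\alpha\beta$.}
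\end{equation}
The subcategories $\PB$, $\B$ and $\PP$ consist of the partitions with blocks of size at most $2$, those with blocks of size exactly $2$, and the planar ones, respectively. We have $\M=\PB\cap\PP$ and $\TL=\B\cap\PP$. We write $U_j\in\TL_n$ for the diagram whose only cup and cap are $\{j,j+1\}$ and $\{j,j+1\}'$. These are projections, with $U_iU_jU_i=U_i$ if $|i-j|=1$, and $U_iU_j=U_jU_i$ otherwise.

A \emph{category of partitions} is a subcategory $\KK$ of $\Pt$ that contains $\TL$ and is closed under $*$ and under horizontal juxtaposition $\otimes$. Such a category is closed under \emph{rotation}, which moves the first or last vertex of one row to the same end of the other row \cite{BS}. We write $\KK_n=\KK_{nn}$. For $\sigma\in\KK_{nm}$, the \emph{sandwich semigroup} $\KK_{mn}^\sigma$ is the set $\KK_{mn}$ with product $\alpha\star_\sigma\beta=\alpha\sigma\beta$.

\begin{lemma}\label{l:compare}
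\begin{enumerate}
\item The monoids $\PP_n$ and $\PB_n$ embed in $\B_{2n}$.
\item For any category of partitions $\KK$, each sandwich semigroup $\KK_{mn}^\sigma$ embeds in $\KK_{n+2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). It is well known that $\PP_n\cong\TL_{2n}$; see \cite[Section 1]{HR}. For $\PB_n$, replace each vertex $x$ by two vertices $x_0,x_1$. Replace a transversal $\{x,y\}$ by $\{x_0,y_0\}$ and $\{x_1,y_1\}$, a cup or cap $\{x,y\}$ by $\{x_0,y_1\}$ and $\{x_1,y_0\}$, and a singleton $\{x\}$ by $\{x_0,x_1\}$. Read the subscripts as ``moving down'' and ``moving up''. The new diagram then describes the motion of a particle that follows edges and turns back at dead ends. This description is compatible with product graphs, so we have an embedding.

\pfitem{(ii)} Let $\alpha\in\KK_{n,n+2m}$ be $\id_n$ followed by $m$ nested caps. Rotate the lower row of $\sigma$ up on the right to obtain $\widehat\sigma\in\KK_{n+m,0}$, and put $\beta=\widehat\sigma\otimes\id_m$. Then $\alpha\beta=\sigma$, $\alpha\alpha^*=\id_n$ and $\beta^*\beta=\id_m$. So $\gamma\mapsto\beta\gamma\alpha$ is an embedding.
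\end{proof}

Since $\KK_n$ is itself a sandwich semigroup, a semigroup embeds in a sandwich semigroup of $\KK$ if and only if it embeds in some $\KK_n$.

\subsection{Additive relations}\label{ss:relations}

Let $E$ be an abelian group. The subgroups of $E\oplus E$, regarded as binary relations on $E$, form a regular $*$-monoid $\Rel(E)$ under composition and converse \cite{MacLane}. For $f\in\Rel(E)$ we write $D(f)$ and $I(f)$ for the domain and image, and we put
\begin{align*}
K(f)&=\{x:(x,0)\in f\}, & F(f)&=\{x:(x,x)\in f\},\\
N(f)&=\{y:(0,y)\in f\}, & L(f)&=K(f)\cap N(f).
\end{align*}
Taking converses exchanges $D$ with $I$ and $K$ with $N$, and preserves $F$ and $L$. For a subgroup $\Theta$ of $E$, we write $\Theta f$ for the image of $\Theta$ under $f$.

For $\alpha\in\Pt_X$, consider the pairs $(x,y)\in\Z^X\oplus\Z^X$ that, viewed as functions on $X\cup X'$, are constant on each block of $\alpha$. A function on the outer rows of a product graph extends to one that is constant along all edges precisely when it is constant on the blocks of the product. So we obtain a $*$-embedding
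\begin{equation}\label{e:PRel}
\Pt_X\to\Rel(\Z^X).
\end{equation}

\begin{lemma}\label{l:idem}
Let $e\in\Rel(E)$ be an idempotent.
\begin{enumerate}
\item If $(x,y)\in e$, then $x-y\in K(e)+N(e)$.
\item We have $L(e)=K(e)\cap I(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Choose $w$ with $(x,w),(w,y)\in e$. Comparing each pair with $(x,y)$ gives $w-y\in N(e)$ and $x-w\in K(e)$.

\pfitem{(ii)} Clearly $L(e)\sub K(e)\cap I(e)$. If $(w,u),(u,0)\in e$, then $(w,0)\in e$, and so $(0,u)\in e$.
\end{proof}

We say that idempotents $e,f\in\Rel(E)$ are \emph{independent} if
\[
K(e)+N(e)\sub F(f)\qquad\text{and}\qquad K(f)+N(f)\sub F(e).
\]

\begin{lemma}\label{l:indep}
Let $e,f\in\Rel(E)$ be independent idempotents. Then $ef=fe$, and
\[
\Phi(ef)=\Phi(e)+\Phi(f)\ \text{ for $\Phi=K,N,L$},\qquad \Phi(ef)=\Phi(e)\cap\Phi(f)\ \text{ for $\Phi=D,I$}.
\]
Any idempotent that is independent of both $e$ and $f$ is independent of $ef$.
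\end{lemma}

\begin{proof}
Let $(x,y)\in e$ and $(y,z)\in f$. Lemma \ref{l:idem}(i) gives $x-y\in F(f)$ and $z-y\in F(e)$. So $w=x+z-y$ satisfies $(x,w)\in f$ and $(w,z)\in e$. Thus $ef\sub fe$, and equality follows by symmetry.

It follows that $K(ef)\supseteq K(e)+K(f)$ and $D(ef)\sub D(e)\cap D(f)$. For the reverse inclusions, let $(x,y)\in e$. If $y\in K(f)$, then $y\in F(e)$, so $x-y\in K(e)$. If $x\in D(f)$, then $y\in D(f)$, as $x-y\in F(f)$. The formulae for $N$ and $I$ follow by taking converses.

Next let $u\in L(ef)$, and write $u=k+k'=n+n'$ with $k\in K(e)$, $k'\in K(f)$, $n\in N(e)$ and $n'\in N(f)$. Then $k=n+(n'-k')\in I(e)$, so $k\in L(e)$ by Lemma \ref{l:idem}(ii). Similarly $k'\in L(f)$. This proves the nontrivial inclusion for $L$. The last assertion follows from the formulae for $K$ and~$N$, since $F(ef)\supseteq F(e)\cap F(f)$.
\end{proof}

\begin{lemma}\label{l:proj}
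For projections $e,f\in\Rel(E)$, the following are equivalent:
\begin{enumerate}
\item $ef=fe$,
\item $K(e)\sub D(f)$ and $K(f)\sub D(e)$,
\item $e$ and $f$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
A projection is a symmetric and transitive relation, so for it we have $K=N=L$ and $D=I=F$. Hence (ii) and (iii) are equivalent, and they imply (i) by Lemma \ref{l:indep}. If (i) holds, then $K(e)\sub K(ef)=K(fe)\sub D(f)$, and similarly $K(f)\sub D(e)$.
\end{proof}

\section{Wirings}\label{s:wirings}

In this section we attach abelian groups to pairs of idempotent relations, and we show how equations produce isomorphisms between them.

\subsection{The groups $V_A$}

Let $\Sigma$ be a finite set, whose elements we call \emph{sites}. A \emph{wiring} of an abelian group $E$ is a family of idempotents $a_s,b_s\in\Rel(E)$, for $s\in\Sigma$, such that
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=13mm]
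\item for $s\ne t$, each of $a_s,b_s$ is independent of each of $a_t,b_t$,
\item $L(a_s)\cap D(b_s)=L(a_s)\cap I(b_s)$ for all $s$.
\end{enumerate}
For $A\sub\Sigma$ we define
\[
a_A=\prod_{s\in A}a_s,\qquad b_A=\prod_{s\in A}b_s,\qquad L_A=L(a_A),\qquad V_A=L_A/(L_A\cap D(b_A)).
\]
We write $\overline u$ for the class in $V_A$ of $u\in L_A$, and we abbreviate $\{s\}$ to $s$. By Lemma \ref{l:indep}, the relations $a_A,b_A$ are idempotents, and they are independent of $a_B,b_B$ when $A\cap B=\varnothing$.

The example to keep in mind is $E=\Z^3$ with one site, where $a$ and $b$ are the images of $U_1,U_2\in\TL_3$ under \eqref{e:PRel}. Here $L(a)=\{(x,x,0):x\in\Z\}$ and $V\cong\Z$.

\begin{lemma}\label{l:sum}
For $A\sub\Sigma$ we have $L_A\cap D(b_A)=L_A\cap I(b_A)$, and addition induces an isomorphism $\bigoplus_{s\in A}V_s\to V_A$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:indep}, $L_A$ is the sum of the $L_s$, while $D(b_A)$ and $I(b_A)$ are the intersections of the $D(b_s)$ and of the $I(b_s)$. Let $u=\sum_{s\in A}u_s$ with $u_s\in L_s$. Since $u_t\in F(b_s)$ for $t\ne s$, we have $u\in D(b_A)$ if and only if $u_s\in D(b_s)$ for all $s$. The same holds with $I$ in place of $D$. Both claims now follow, using (W2) for the first.
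\end{proof}

From now on we identify $V_A$ with $\bigoplus_{s\in A}V_s$.

\subsection{Links}

\begin{lemma}\label{l:link}
Let $A,B\sub\Sigma$ be disjoint, and let $\Theta$ be a subgroup of $E$ with $\Theta a_A=\Theta a_B$ and $\Theta b_A=\Theta b_B$. Then for each $u\in L_A$ there is some $v\in L_B$ with $u+v\in\Theta$. The rule $\overline u\mapsto\overline v$ is a well-defined isomorphism $V_A\to V_B$.
\end{lemma}

\begin{proof}
Let $u\in L_A$. Then $u\in N(a_A)\sub\Theta a_A=\Theta a_B$, so $(x,u)\in a_B$ for some $x\in\Theta$. By independence $(u,u)\in a_B$, so $v=x-u$ belongs to $K(a_B)$. Adding $(u,0)\in a_A$ and $(v,v)\in a_A$ gives $(x,v)\in a_A$. Hence $v\in\Theta a_A=\Theta a_B\sub I(a_B)$, and so $v\in L_B$ by Lemma \ref{l:idem}(ii).

Together with the symmetrical statement, this shows that the subgroup
\[
\{(\overline u,\overline v):u\in L_A,\ v\in L_B,\ u+v\in\Theta\}
\]
of $V_A\oplus V_B$ projects onto both summands. Again by symmetry, it remains to show that $\overline u=0$ implies $\overline v=0$ for such a pair.

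So suppose $(u,w)\in b_A$ for some $w$. Since $(v,v)\in b_A$, we have $w+v\in\Theta b_A=\Theta b_B\sub I(b_B)$. Both $u$ and $w-u$ belong to $F(b_B)$, by independence and Lemma \ref{l:idem}(i). Thus $w\in I(b_B)$, and so $v\in I(b_B)$. Lemma \ref{l:sum} gives $\overline v=0$.
\end{proof}

Let $f\in\Rel(E)$ and $A,B\sub\Sigma$. The next table defines three kinds of \emph{link} of $f$ from $A$ to $B$, and associates with each a condition on a pair $u\in L_A$, $v\in L_B$. For the first two kinds we require $A\cap B=\varnothing$.
\begin{equation}\label{e:links}
\begin{array}{l|l|l}
\text{kind}&\text{defining equations}&\text{condition}\\ \hline
\text{lower}& fa_A=fa_B,\quad fb_A=fb_B & (0,u+v)\in f\\
\text{upper}& a_Af=a_Bf,\quad b_Af=b_Bf & (u+v,0)\in f\\
\text{through}& a_Af=fa_B,\quad b_Af=fb_B & (u,v)\in f
\end{array}
\end{equation}

\begin{prop}\label{p:link}
Suppose $f$ has a link from $A$ to $B$. Then for each $u\in L_A$ some $v\in L_B$ satisfies the associated condition, and $\overline u\mapsto\overline v$ is a well-defined isomorphism $V_A\to V_B$.
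\end{prop}

\begin{proof}
Define a wiring of $E\oplus E$ with two sites for each $s\in\Sigma$. The upper one carries $a_s^*\oplus\id$ and $b_s^*\oplus\id$, and the lower one carries $\id\oplus a_s$ and $\id\oplus b_s$. Conditions (W1) and (W2) are inherited. The groups $L$ at these two sites are $L_s\oplus0$ and $0\oplus L_s$, and by (W2) both groups $V$ are copies of $V_s$.

Now regard $f$ as a subgroup $\Theta$ of $E\oplus E$. For any $c\in\Rel(E)$ we have $\Theta(c^*\oplus\id)=cf$ and $\Theta(\id\oplus c)=fc$. So each of the three cases is an instance of Lemma \ref{l:link}.
\end{proof}

\begin{rem}\label{r:restrict}
Suppose $f$ has links of the same kind from $A$ to $B$ and from $A_0$ to $B_0$, where $A_0\sub A$ and $B_0\sub B$. Then the second isomorphism is a restriction of the first, because any pair $u,v$ that satisfies the condition for the second link also satisfies it for the first.
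\end{rem}

\section{Wirings from representations}\label{s:reps}

We now show that suitable copies of $\TL_8$ inside a monoid give rise to a wiring in any faithful representation of the kinds we are considering. For $*$-representations this is almost immediate. A representation by Brauer diagrams need not respect the involution, and there we need a combinatorial argument.

\subsection{Flat idempotents}

An idempotent $e\in\B_d$ is \emph{flat} if each of its transversals has the form $\{y,y'\}$. We then write $Z(e)$ for the set of all $y\in[d]$ that lie in no transversal. The cups of $e$ form a perfect matching of $Z(e)$, and so do the caps, but the two matchings may differ.

\begin{lemma}\label{l:flat}
Suppose $\alpha_1,\alpha_2\in\B_{dn}$, $\beta_1,\beta_2\in\B_{nd}$ and $e\in\B_d$ satisfy
\[
\alpha_1\beta_1=\alpha_2\beta_2=\id_d,\qquad \alpha_1\beta_2=\alpha_2\beta_1=e,\qquad e\alpha_1=e\alpha_2,\qquad \beta_1e=\beta_2e.
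\]
Then $e$ is a flat idempotent.
\end{lemma}

\begin{proof}
First, $e=e\alpha_1\beta_1=e\alpha_2\beta_1=e^2$. Suppose $e$ has a transversal $\{p,q'\}$ with $p\ne q$. If $\{q,r'\}$ were a transversal of $e$, then $\{p,r'\}$ would be a transversal of $e^2=e$, forcing $r=q$ and then $p=q$. So $q$ lies in a cup of $e$. Each $\alpha_k$ has rank $d$, so it joins $q$ to a lower vertex. Since $e\alpha_1=e\alpha_2$, this is the same vertex $y_0'$ for $k=1,2$.

Define $y_1,y_2,\ldots$ for as long as possible by requiring that $\{y_{2i},y_{2i+1}\}$ is a cup of $\beta_1e=\beta_2e$ and that $\{y_{2i+1},y_{2i+2}\}'$ is a cap of $e\alpha_1=e\alpha_2$. Fix $k,l\in\{1,2\}$, and follow the path from the upper vertex $q$ in the product graph of $\alpha_k$ and $\beta_l$. By \eqref{e:inherit}, its vertices in the middle row form an initial segment $y_0,\ldots,y_{n(k,l)}$ of our sequence. Here $n(k,l)$ is the least $i$ such that either
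\begin{itemize}
\item $i$ is even and $y_i$ lies in a transversal of $\beta_l$, or
\item $i$ is odd and $y_i'$ lies in a transversal of $\alpha_k$.
\end{itemize}
If $k=l$, then the path ends in the lower row, so $n(k,l)$ is even. If $k\ne l$, then it returns to the upper row, because $q$ lies in a cup of $e$, so $n(k,l)$ is odd. Minimality now gives
\[
n(1,1)\le n(1,2)\le n(2,2)\le n(2,1)\le n(1,1).
\]
Thus an even number equals an odd number, a contradiction.
\end{proof}

\begin{lemma}\label{l:Z}
Let $e,f,g\in\B_d$ be flat idempotents.
\begin{enumerate}
\item If $ef=fe$ and $y\in Z(e)\cap Z(f)$, then $e$ and $f$ have the same cup at $y$ and the same cap at~$y'$.
\item If $geg=g$, then every cup and every cap of $e$ has an endpoint in $Z(g)$.
\item If $geg=g$, and $f$ commutes with $e$ and $g$, then $Z(f)\cap Z(e)\sub Z(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). By \eqref{e:inherit}, the cups and caps of both $e$ and $f$ are blocks of $ef=fe$.

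\pfitem{(ii)} A cup or cap of $e$ with both endpoints outside $Z(g)$ would be a block of $geg=g$, which is absurd.

\pfitem{(iii)} Let $y\in Z(f)\cap Z(e)$. By (i), $e$ and $f$ share a cup at $y$. By (ii), one of its endpoints lies in $Z(g)$. Applying (i) to $f$ and $g$ shows that it is also a cup of $g$.
\end{proof}

\subsection{Frames}

Let $S$ be a regular $*$-monoid. A \emph{frame} in $S$, indexed by a finite set $\Sigma$, is a family of $*$-homomorphisms $\TL_8\to S$, one for each $s\in\Sigma$, such that the images for different indices commute elementwise. We write $u_{s,j}$ for the image of $U_j$ at $s$, and for $A\sub\Sigma$ we put
\[
\ve=\prod_{s\in\Sigma}u_{s,5}u_{s,7},\qquad a_A=\ve\prod_{s\in A}u_{s,1},\qquad b_A=\ve\prod_{s\in A}u_{s,2}.
\]
These are all projections, and they belong to the local monoid $\ve S\ve$. We define \emph{links} of elements of $\ve S\ve$ by the equations in \eqref{e:links}.

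\begin{prop}\label{p:wiring}
Let $S$ be a regular $*$-monoid with a frame, and suppose $a_rb_r\ne b_ra_r$ for some $r\in\Sigma$. Suppose that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ $*$-embeds in $\Rel(E)$ for some abelian group $E$, or
\item $S$ embeds in some $\B_n$.
\end{enumerate}
Then there is a homomorphism $\psi:\ve S\ve\to\Rel(E)$ such that, possibly after exchanging $a_s$ and $b_s$ at all sites, the relations $\psi(a_s),\psi(b_s)$ form a wiring with $V_r\ne0$. In case \textup{(b)}, $E$ is a suitable finitely generated abelian group.
\end{prop}

\begin{proof}
(a). Let $\psi$ be the restriction of the $*$-embedding. All the $\psi(a_s),\psi(b_s)$ are projections, so (W2) holds, and (W1) follows from Lemma \ref{l:proj}. By the same lemma, one of the inclusions $K(\psi(a_r))\sub D(\psi(b_r))$ and $K(\psi(b_r))\sub D(\psi(a_r))$ fails. So $V_r\ne0$, possibly after the exchange.

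\pfitem{(b)} Let $\phi:S\to\B_n$ be an embedding. We pass to smaller sets of vertices in two steps, using first the $u_{s,7}$ and then the $u_{s,5}$.

\pfitem{{\bf Step 1}} Put $\ve_1=\prod_su_{s,7}$, and let $d$ be the rank of $\phi(\ve_1)$. Factorise $\phi(\ve_1)=\pi\iota$, where $\pi\in\B_{nd}$ and $\iota\in\B_{dn}$ satisfy $\pi^*\pi=\iota\iota^*=\id_d$. Since $\pi\iota$ is an idempotent, we have $\iota\pi=\id_d$. The formula
\[
\chi(x)=\iota\,\phi(x)\,\pi
\]
therefore defines a homomorphism from the centraliser of $\ve_1$ to $\B_d$. It is injective on $\ve S\ve$, where $\phi(x)=\pi\chi(x)\iota$.

We claim that $e_{s,j}=\chi(u_{s,j})$ is flat for $1\le j\le5$. Let $c_m\in\TL_8$ be the diagram whose only cup is $\{7,8\}$ and whose only cap is $\{m,m+1\}'$. In $\TL_8$ we have
\[
c_jc_j^*=c_{j+2}c_{j+2}^*=U_7,\qquad c_jc_{j+2}^*=c_{j+2}c_j^*=U_jU_7,\qquad U_jc_j=U_jc_{j+2}.
\]
Let $x_1,x_2\in S$ be the images of $c_j,c_{j+2}$ at the site $s$, and put $\alpha_k=\iota\phi(x_k)$ and $\beta_k=\phi(x_k^*)\pi$. Since $\chi(u_{s,7})=\id_d$, the first two groups of equations give $\alpha_k\beta_k=\id_d$ and $\alpha_1\beta_2=\alpha_2\beta_1=e_{s,j}$. By the third, $e_{s,j}\alpha_k=\iota\phi(u_{s,j}x_k)$ and $\beta_ke_{s,j}=\phi((u_{s,j}x_k)^*)\pi$ do not depend on $k$. The claim follows from Lemma \ref{l:flat}.

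\pfitem{{\bf Step 2}} Write $Z_{s,j}=Z(e_{s,j})$, and let $Y=[d]\setminus\bigcup_sZ_{s,5}$. The diagram $\chi(\ve)$ is the product of the commuting flat idempotents $e_{s,5}$. By \eqref{e:inherit}, its transversals are precisely the $\{y,y'\}$ with $y\in Y$. For $x\in\ve S\ve$, the cups and caps of $\chi(\ve)$ are blocks of $\chi(x)$, so the remaining blocks of $\chi(x)$ form a Brauer diagram on $Y$. This gives an embedding of $\ve S\ve$ in $\Pt_Y$. Let $\psi$ be its composite with \eqref{e:PRel}, so that $E=\Z^Y$.

By Lemma \ref{l:Z}(i), $Y\cup Y'$ is a union of blocks of $e_{s,j}$ for $j\le3$. The diagrams on $Y$ that represent $a_s$ and $b_s$ are the restrictions of $e_{s,1}$ and $e_{s,2}$. Repeated use of Lemma \ref{l:Z}(iii) gives
\[
Z_{t,i}\cap Z_{s,j}\sub Z_{s,5}\quad\text{for $t\ne s$ and $i,j\le5$},\qquad\text{and}\qquad Z_{s,1}\cap Z_{s,3}\sub Z_{s,5}.
\]
So all of these intersections are disjoint from $Y$.

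Let $f\in\Rel(\Z^Y)$ be the relation of a flat idempotent $e$ on $Y$. Then $K(f)+N(f)$ consists of functions supported in $Z(e)$, and $F(f)$ contains every function that vanishes on $Z(e)$. This proves (W1).

For (W2), let $u\in L(\psi(a_s))$. Then $u$ is supported in $Z_{s,1}$, and is constant on each cup of $e_{s,1}$ in $Y$. Suppose also that $u\in D(\psi(b_s))$, so that $u$ is constant on each cup of $e_{s,2}$ in $Y$. By Lemma \ref{l:Z}(ii), such a cup has an endpoint in $Z_{s,3}$, where $u$ vanishes. So $u$ vanishes on $Z_{s,2}\cap Y$. Each cup of $e_{s,1}$ has an endpoint in $Z_{s,2}$, and hence $u=0$. If instead $u\in I(\psi(b_s))$, then the same argument applies with the caps of $e_{s,2}$. Thus both sides of (W2) are zero, and $V_s=L(\psi(a_s))$.

Finally, $a_r\ne\ve$, as $a_r$ does not commute with $b_r$. So $Z_{r,1}\cap Y$ is nonempty, and its indicator function is a nonzero element of $V_r$.
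\end{proof}

In both cases, a link of $x\in\ve S\ve$ gives a link of $\psi(x)$ of the same kind. This includes links involving the empty set, since $x\ve=\ve x=x$. The possible exchange of $a$ and $b$ is harmless, as the defining equations in \eqref{e:links} are symmetrical in them.

\section{Systems and machines}\label{s:systems}

\subsection{Systems and their solutions}

A \emph{system} $\Sy$ consists of a finite set $T$ of \emph{types}, a subset $O\sub T$, and a set of \emph{rules}. A rule is a quadruple $(A,B;A_0,B_0)$ of subsets of $T$ with $A_0\sub A$ and $B_0\sub B$. We write $\sim$ for the least equivalence on the subsets of $T$ such that $A\sim B$ and $A_0\sim B_0$ for each rule.

An \emph{ordered solution} of $\Sy$ is an initial segment $P$ of $\N$, possibly infinite, with a type assigned to each element, subject to the following conditions. Here $P_A$ is the set of elements whose type belongs to $A$.
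\begin{itemize}
\item $P_O\ne\varnothing$.
\item If $A\sim B$, then $|P_A|=|P_B|$. We write $g_{AB}$ for the unique order-preserving bijection $P_A\to P_B$.
\item For each rule, $g_{AB}$ maps $P_{A_0}$ onto $P_{B_0}$.
\end{itemize}
An \emph{additive solution} of $\Sy$ consists of abelian groups $V_\tau$ for $\tau\in T$, and isomorphisms $\gamma_{AB}:V_A\to V_B$ for $A\sim B$, where $V_A=\bigoplus_{\tau\in A}V_\tau$, subject to the following conditions.
\begin{itemize}
\item $V_O\ne0$.
\item If $A\sim B\sim C$, then $\gamma_{AB}\gamma_{BC}=\gamma_{AC}$.
\item For each rule, $\gamma_{A_0B_0}$ is the restriction of $\gamma_{AB}$ to $V_{A_0}$.
\end{itemize}

\subsection{Queue machines}

A \emph{queue machine} has a finite alphabet $\Delta$, a finite set $Q$ of states including two final states $\acc$ and $\rej$, and a transition function
\[
\delta:(Q\setminus\{\acc,\rej\})\times\Delta\to Q\times(\Delta\cup\Delta^2).
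\]
It starts in a given non-final state $q_0$ with a given letter $w_0$ in its queue. At each step it removes the first letter of the queue, changes state, and appends one or two letters, as prescribed by $\delta$. It \emph{accepts} or \emph{rejects} if it reaches $\acc$ or $\rej$.

Such a machine can simulate a Turing machine in the usual way. The used part of the tape circulates through the queue, with one symbol held back in the finite control so that the head can move in either direction. Each step returns one letter to the queue, or two when a new tape cell is needed. The Turing machines that accept the empty input and those that reject it form a recursively inseparable pair of sets \cite[Chapter 7]{Rogers}. Hence no algorithm halts on all queue machines, answering yes on those that accept and no on those that reject.

\begin{prop}\label{p:machine}
From a queue machine one can compute a system $\Sy$ with the following properties.
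\begin{enumerate}
\item If the machine accepts, then $\Sy$ has a finite ordered solution.
\item If the machine rejects, then $\Sy$ has no additive solution.
\end{enumerate}
\end{prop}

\begin{proof}
A \emph{label} is a pair $\lambda=(q,r)\in Q\times(\Delta\cup\Delta^2)$. It is \emph{live} if $q$ is not final. In that case we write $\delta(q,c)=(\lambda^+,z_\lambda)$, where $c$ is the first letter of $r$.

We introduce a finite set of \emph{names}, which are to stand for sets. They are $X,X',Y,Y'$ and the formal products $\lambda w$, where $\lambda$ is a label or a special symbol $o$, and $w$ is a word of length at most $3$ in two letters $x,y$, possibly empty. We impose the following conditions, in which $\lambda,\mu$ range over live labels.
\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=13mm]
\item $o\sub(q_0,w_0)$ and $ox=oy$.
\item If $\lambda=(q,cd)$ with $c,d\in\Delta$, then $\lambda x\sub(\lambda^+,d)$.
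\item $\lambda x\cap\mu y\sub(\lambda^+,z_\mu)$.
\item If $\lambda^+$ is not final, then $\lambda xy=\lambda yx^{|z_\lambda|}$.
\item Every label with first entry $\rej$ is empty.
\item $x$ moves $o$ and $\lambda$, and $y$ moves $o$ and $\lambda$.
\item If $\lambda^+$ is not final, then $y$ moves $\lambda x$ and $x$ moves $\lambda y$. If also $|z_\lambda|=2$, then $x$ moves $\lambda yx$.
\end{enumerate}
Here ``$x$ moves $\nu$'' stands for the conditions $\nu\sub X$ and $\nu x\sub X'$, and it also contributes the rule $(X,X';\nu,\nu x)$. The phrase ``$y$ moves $\nu$'' is read in the same way, with $Y$ and $Y'$.

Each condition is a Boolean statement about which names may contain a given point. Let $T$ be the set of all sets of names that satisfy these statements. Identify each name $\nu$ with $\{\tau\in T:\nu\in\tau\}$, so that the conditions hold for these subsets of $T$. Together with $O=o$ and the rules from (N6) and (N7), this defines $\Sy$.

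Suppose now that the machine stops after $H\ge1$ steps, passing through the states $q_0,\ldots,q_H$ and appending the words $z_0,\ldots,z_{H-1}$. Write
\[
w_0z_0z_1\cdots z_{H-1}=w_0w_1\cdots w_m\qquad\text{with $w_j\in\Delta$}.
\]
Then $m\ge H$, and $\delta(q_i,w_i)=(q_{i+1},z_i)$ for $i<H$. For $i<H$, let $f(i)$ be the position of the first letter of $z_i$. Thus $f(0)=1$, $f(i)>i$ and $f(i)=f(i-1)+|z_{i-1}|$ for $i\geq1$. Put $q_j=q_H$ for $j>H$, and give position $j$ the label
\[
\lambda_j=\begin{cases}(q_j,z_i)&\text{if $j=f(i)$,}\\ (q_j,w_j)&\text{if $j$ is not a value of $f$.}\end{cases}
\]
Then $\lambda_j$ is live precisely when $j<H$, in which case $\lambda_j^+=q_{j+1}$ and $z_{\lambda_j}=z_j$.

\pfitem{(i)} Let $P=\{0,\ldots,m\}$. Interpret $x$ as the partial map $j\mapsto j+1$ on $P$, and $y$ as $f$. Interpret $X,X'$ and $Y,Y'$ as their domains and images, $o$ as $\{0\}$, a label $\lambda$ as $\{j:\lambda_j=\lambda\}$, and each product $\lambda w$ as the image of $\lambda$ under $w$.

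Conditions (N1)--(N3) and (N6) follow directly from the definitions, and (N5) holds because $q_H=\acc$. If $\lambda_i=\lambda$ and $\lambda^+$ is not final, then $i+1<H$ and $f(i+1)=f(i)+|z_\lambda|\le m$. This gives (N4) and (N7). So the set of names containing $j$ is a type, which we assign to $j$. As $x$ and $y$ are injective and order-preserving, we have an ordered solution, with $g_{XX'}=x$ and $g_{YY'}=y$.

\pfitem{(ii)} Suppose there is an additive solution, and put $\xi=\gamma_{XX'}$ and $\eta=\gamma_{YY'}$. By the rules, $\xi$ restricts to $\gamma_{\nu,\nu x}$ whenever $x$ moves $\nu$, and similarly for $\eta$. So (N1) gives $v\xi=v\eta$ for $v\in V_o$. If $\lambda$ is live and $\lambda^+$ is not final, then (N4), (N6) and (N7) give
\begin{equation}\label{e:commute}
v\xi\eta=v\gamma_{\lambda,\lambda xy}=v\eta\xi^{|z_\lambda|}\qquad\text{for $v\in V_\lambda$.}
\end{equation}
Choose $0\ne v_0\in V_o$. We prove by induction on $j\le H$ that $v_j=v_0\xi^j$ is defined and belongs to $V_{\lambda_j}$, and that $v_j=v_i\eta$ if $j=f(i)$. For $j=0$ this follows from (N1).

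Suppose it holds up to some $j<H$. Since $\lambda_j$ is live, $v_{j+1}$ is defined and belongs to $V_{\lambda_jx}$. If $j+1$ is not a value of $f$, then it is the second position of some $z_i$, and (N2) gives $v_{j+1}\in V_{\lambda_{j+1}}$. Otherwise $j+1=f(i)$ for some $i\le j$. If $i=0$, then $v_1=v_0\xi=v_0\eta$. If $i\ge1$, then $q_i$ is not final, so \eqref{e:commute} applies to $v_{i-1}$ and gives
\[
v_i\eta=v_{i-1}\xi\eta=v_{i-1}\eta\xi^{|z_{i-1}|}=v_{f(i-1)}\xi^{|z_{i-1}|}=v_{j+1}.
\]
In either case $v_{j+1}\in V_{\lambda_jx}\cap V_{\lambda_iy}$, which is contained in $V_{\lambda_{j+1}}$ by (N3). This completes the induction.

Now $v_H\ne0$, as $\xi$ is injective. But $q_H=\rej$, so $V_{\lambda_H}=0$ by (N5), a contradiction.
\end{proof}

\section{The monoids of a system}\label{s:monoids}

Throughout this section we fix a system $\Sy$. We describe a class of finite monoids whose faithful representations lie between its ordered and its additive solutions.

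\subsection{Definition}

Let $\Gamma$ be the set of pairs $(A,B)$ with $A\sim B$, and write $1=(T,T)$. We say that $g\in\Gamma$ \emph{carries} $C$ to $C'$ in each of the following cases:
\[
g=(C,C');\qquad g=(A,B)\text{ for a rule }(A,B;C,C');\qquad g=1\text{ and }C=C'.
\]
A \emph{triple} is an element of $\Gamma^3$ of one of the following forms:
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=13mm]
\item $\big((A,B),(B,C),(A,C)\big)$, where $A\sim B\sim C$,
\item $\big((A_0,A_0),(A,B),(A_0,B_0)\big)$, where $(A,B;A_0,B_0)$ is a rule,
\item $(g,1,g)$ or $(1,g,g)$, where $g\in\Gamma$.
\end{enumerate}
Given an ordered solution, we regard $(A,B)\in\Gamma$ as the partial map $g_{AB}$. Then $g$ maps $P_C$ onto $P_{C'}$ whenever it carries $C$ to $C'$, and $gh=k$ for each triple $(g,h,k)$.

Let $\Sigma=[4]\times T$, and write $iC=\{i\}\times C$ and $i\tau=(i,\tau)$. An \emph{$\Sy$-monoid} is a finite regular $*$-monoid $S$, together with a frame indexed by $\Sigma$ and elements $\rho_1,\rho_2,\rho_3$ and $\theta_{g,h}$ ($g,h\in\Gamma$) of $\ve S\ve$, such that the following hold.
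\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=13mm]
\item For some $\tau\in O$, the elements $a_{1\tau}$ and $b_{1\tau}$ do not commute.
\item If $g$ carries $C$ to $C'$, then for every $h$ the element $\theta_{g,h}$ has a lower link from $1C$ to $2C'$, and $\theta_{h,g}$ has a lower link from $3C$ to $4C'$.
\item For each $\tau\in T$:
\begin{itemize}
\item $\rho_1$ has through links from $1\tau$ to $1\tau$ and from $2\tau$ to $2\tau$,
\item $\rho_2$ has through links from $3\tau$ to $1\tau$ and from $4\tau$ to $2\tau$,
\item $\rho_3$ has through links from $1\tau$ to $1\tau$ and from $4\tau$ to $2\tau$, and an upper link from $2\tau$ to $3\tau$.
\end{itemize}
\item $\theta_{g,h}\rho_1=\theta_{g,1}$ and $\theta_{g,h}\rho_2=\theta_{h,1}$ for all $g,h$, and $\theta_{g,h}\rho_3=\theta_{k,1}$ for each triple $(g,h,k)$.
\end{enumerate}
Whether given data form an $\Sy$-monoid can be checked by a finite computation.

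\subsection{From ordered solutions to diagrams}

Put $\kappa=|\B_{32}|^{|T|}$ and $\beta(\Sy)=\kappa+(2\kappa|\Gamma|^2)^2$. The point of the next result is that this bound does not depend on the length of the solution.

\begin{prop}\label{p:construct}
Suppose $\Sy$ has an ordered solution $P$, and let $\Omega=[4]\times P\times[8]$. Then some $*$-submonoid $S$ of $\Pt_\Omega$ is an $\Sy$-monoid with $|S|\le\beta(\Sy)$. If $P$ is finite, then $S$ is a $*$-submonoid of $\TL_{32|P|}$ for a suitable ordering of $\Omega$.
\end{prop}

\begin{proof}
We call $(i,p,w)\in\Omega$ \emph{wire} $w$ at the \emph{place} $(i,p)$ in \emph{column} $i$. Order $\Omega$ first by columns. Within a column use the lexicographic order on $(p,w)$ if $i$ is odd, and its reverse if $i$ is even.

For the frame, let $\alpha\in\TL_8$ act at the site $i\tau$ as a copy of $\alpha$ on the eight wires at each place $(i,p)$ with $p\in P_\tau$, and as the identity elsewhere. Then $\ve$ has the cups and caps $\{5,6\}$ and $\{7,8\}$ at every place. We give these cups and caps to all the elements defined below, so that they belong to $\ve\Pt_\Omega\ve$. It remains to describe them on the wires $w\le4$.

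To \emph{join} columns $i$ and $j$ is to put $(i,p,w)$ and $(j,p,w)$ in a block, for all $p\in P$ and $w\le4$. The elements $\rho_1,\rho_2,\rho_3$ are defined by joining columns as follows, where dashes indicate the lower row.
\[
\begin{array}{c|c|c|c}
&\text{cups}&\text{transversals}&\text{caps}\\ \hline
\rho_1&\{3,4\}&\{1,1'\},\ \{2,2'\}&\{3',4'\}\\
\rho_2&\{1,2\}&\{3,1'\},\ \{4,2'\}&\{3',4'\}\\
\rho_3&\{2,3\}&\{1,1'\},\ \{4,2'\}&\{3',4'\}
\end{array}
\]
The element $\theta_{g,h}$ has rank $0$. In its upper row we join columns $1$ and $2$, and columns $3$ and $4$. In its lower row we place a cap from $(1,p,w)$ to $(2,pg,w)$ whenever $pg$ is defined, and a cap from $(3,p,w)$ to $(4,ph,w)$ whenever $ph$ is defined. At every place not yet used in the lower row, we cap wire $1$ with wire $2$, and wire $3$ with wire $4$.

Adjacent columns are oppositely ordered, and $g$ and $h$ preserve order. So the cups and caps between adjacent columns are nested. Transversals join columns of the same parity, and all remaining cups and caps of the $\rho_i$ and $\theta_{g,h}$ join neighbouring vertices. Thus, when $P$ is finite, all of our diagrams belong to $\TL_{32|P|}$. Let $S$ be the $*$-monoid they generate.

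Condition (M1) holds because $P_O\ne\varnothing$ and $U_1U_2\ne U_2U_1$. For (M2), suppose $g$ carries $C$ to $C'$, and multiply $\theta_{g,h}$ on the right by $a_{1C}$. For each $p\in P_C$, the two caps joining wires $1,2$ at $(1,p)$ to wires $1,2$ at $(2,pg)$ are replaced by a cap $\{1,2\}$ at each of these two places. Nothing else changes. Multiplying by $a_{2C'}$ has the same effect. The calculations for $b$ and for columns $3,4$ are identical, as is that for the upper link in (M3). The through links are clear from the table.

For (M4), $\rho_1$ closes off the caps that encode $h$, while $\rho_2$ closes off those that encode $g$ and moves $h$ to columns $1,2$. In the product graph of $\theta_{g,h}$ and $\rho_3$, the path from wire $w$ at $(1,p)$ runs through $(2,pg)$, $(3,pg)$ and $(4,pgh)$ if $pgh$ is defined. If $pgh$ is not defined, then the path meets a cap within a single place, and so pairs wire $1$ with $2$, or $3$ with $4$, at $(1,p)$. The same applies to places in column $4$ outside the image of $gh$. So $\theta_{g,h}\rho_3=\theta_{k,1}$ when $gh=k$.

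It remains to bound $|S|$. Call a diagram \emph{uniform} if it is a disjoint union of Brauer diagrams on the sets $[4]\times\{p\}\times[8]$, and the diagram at $p$ depends only on the type of $p$. The uniform diagrams form a $*$-monoid of size at most $\kappa$, which contains the frame and the $\rho_i$. Every other element of $S$ is a product involving some $\theta_{g,h}$ or $\theta_{g,h}^*$, and so has rank $0$. By \eqref{e:inherit}, its upper half is determined by the first such factor and the uniform diagram that precedes it. So there are at most $2\kappa|\Gamma|^2$ possible upper halves, and the same bound holds for lower halves. Hence $|S|\le\beta(\Sy)$.
\end{proof}

\subsection{From representations to additive solutions}

\begin{prop}\label{p:decode}
Suppose some $\Sy$-monoid $S$ embeds in a Brauer monoid $\B_n$, or $*$-embeds in $\Rel(E)$ for an abelian group $E$. Then $\Sy$ has an additive solution. In the first case, or if $E$ is finitely generated, the groups in the solution are finitely generated.
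\end{prop}

\begin{proof}
By (M1) and Proposition \ref{p:wiring}, we have a homomorphism $\psi$ and a wiring with $V_{1O}\ne0$. We suppress $\psi$ from the notation. Call a map from $V_{iT}$ to $V_{jT}$ \emph{graded} if it is a direct sum of isomorphisms $V_{i\tau}\to V_{j\tau}$. By (M3) and Proposition \ref{p:link}, we have graded maps
\[
\begin{array}{lll}
\xi_1:V_{1T}\to V_{1T},\quad \xi_2:V_{2T}\to V_{2T}&&\text{from $\rho_1$,}\\
\xi_3:V_{3T}\to V_{1T},\quad \xi_4:V_{4T}\to V_{2T}&&\text{from $\rho_2$,}\\
\eta_1:V_{1T}\to V_{1T},\quad \eta_2:V_{2T}\to V_{3T},\quad \eta_4:V_{4T}\to V_{2T}&&\text{from $\rho_3$.}
\end{array}
\]
If $g$ carries $C$ to $C'$, let $[g]_{CC'}:V_{1C}\to V_{2C'}$ be the isomorphism given by the lower link of $\theta_{g,1}$. Put $\omega=[1]_{TT}$. By Remark \ref{r:restrict}, each $[1]_{CC}$ is a restriction of $\omega$, so $\omega$ is graded.

Let $(g,h,k)$ be a triple such that $g$ carries $C$ to $C'$, $h$ carries $C'$ to $C''$, and $k$ carries $C$ to $C''$. We drop the subscripts from the three corresponding maps, and we claim that
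\begin{equation}\label{e:compose}
[k]=[g]\,\omega^{-1}\,[h].
\end{equation}
Let $G:V_{1C}\to V_{2C'}$ and $H:V_{3C'}\to V_{4C''}$ be the isomorphisms given by the two lower links of $\theta_{g,h}$. Take $u_1\in L_{1C}$. Using Proposition \ref{p:link}, one type at a time in the case of $\rho_3$, choose successively $u_2\in L_{2C'}$, $u_3\in L_{3C'}$, $u_4\in L_{4C''}$, $v_1\in L_{1C}$ and $v_2\in L_{2C''}$ such that
\[
(0,u_1+u_2),\ (0,u_3+u_4)\in\theta_{g,h}\qquad\text{and}\qquad (u_2+u_3,0),\ (u_1,v_1),\ (u_4,v_2)\in\rho_3.
\]
Adding these pairs, and composing through $u_1+u_2+u_3+u_4$, gives $(0,v_1+v_2)\in\theta_{g,h}\rho_3=\theta_{k,1}$. This says that
\[
[k]=\eta_1^{-1}G\eta_2H\eta_4.
\]
Similarly, choose $(u_1,t_1),(u_2,t_2)\in\rho_1$ with $t_1\in L_{1C}$ and $t_2\in L_{2C'}$. Then $(0,t_1+t_2)\in\theta_{g,h}\rho_1=\theta_{g,1}$, so $[g]=\xi_1^{-1}G\xi_2$. The same argument with $\rho_2$ gives $[h]=\xi_3^{-1}H\xi_4$. Therefore
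\begin{equation}\label{e:twisted}
[k]=\lambda\,[g]\,\mu\,[h]\,\nu,\qquad\text{where}\quad \lambda=\eta_1^{-1}\xi_1,\quad \mu=\xi_2^{-1}\eta_2\xi_3,\quad \nu=\xi_4^{-1}\eta_4.
\end{equation}
The graded maps $\lambda,\mu,\nu$ do not depend on the triple. So we may also apply \eqref{e:twisted} to the triples $(g,1,g)$, $(1,1,1)$ and $(1,h,h)$ from (T3). This gives
\[
[g]\,\omega^{-1}[h]=\big(\lambda[g]\mu\omega\nu\big)\big(\lambda\omega\mu\omega\nu\big)^{-1}\big(\lambda\omega\mu[h]\nu\big)=\lambda[g]\mu[h]\nu=[k],
\]
which proves \eqref{e:compose}.

Now put $V_\tau=V_{1\tau}$, and $\gamma_{AB}=[(A,B)]_{AB}\,\omega^{-1}$ for $A\sim B$. Applying \eqref{e:compose} to (T1) gives $\gamma_{AB}\gamma_{BC}=\gamma_{AC}$. In particular, each $\gamma_{AA}$ is an identity map. Applying \eqref{e:compose} to (T2) then gives
\[
\gamma_{A_0B_0}=[(A,B)]_{A_0B_0}\,\omega^{-1},
\]
which is a restriction of $\gamma_{AB}$ by Remark \ref{r:restrict}. So we have an additive solution. The last assertion holds because each $V_\tau$ is a quotient of a subgroup of $E$.
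\end{proof}

\section{Embeddings in diagram categories}\label{s:main}

\subsection{Inseparability}

We can now prove the central result. Classes of algebras are understood to be closed under isomorphism.

\begin{thm}\label{t:main}
There is no decidable class $\mathscr C$ of finite regular $*$-monoids such that
\begin{enumerate}
\item $\mathscr C$ contains every $*$-submonoid of every Temperley-Lieb monoid $\TL_n$, and
\item each member of $\mathscr C$ embeds in some Brauer monoid $\B_n$, or $*$-embeds in $\Rel(E)$ for some abelian group $E$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $\mathscr C$ is such a class. Given a queue machine, compute the system $\Sy$ of Proposition~\ref{p:machine}. List the finitely many $\Sy$-monoids of size at most $\beta(\Sy)$, up to isomorphism, and answer yes if and only if one of them belongs to $\mathscr C$. This procedure always halts.

If the machine accepts, then $\Sy$ has a finite ordered solution, so the answer is yes by Proposition \ref{p:construct} and (i). If the answer is yes, then $\Sy$ has an additive solution by (ii) and Proposition~\ref{p:decode}, so the machine does not reject. We have separated the accepting machines from the rejecting ones, which is impossible.
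\end{proof}

\begin{cor}\label{c:degree}
There is no computable function $f$ such that every $*$-submonoid $S$ of a Temperley-Lieb monoid embeds in $\B_n$ or $*$-embeds in $\Pt_n$ for some $n\le f(|S|)$.
\end{cor}

\begin{proof}
Otherwise the finite regular $*$-monoids that have such an embedding would form a decidable class. By \eqref{e:PRel}, this would contradict Theorem \ref{t:main}.
\end{proof}

\subsection{Embeddings that preserve the involution}

\begin{thm}\label{t:WP}
Let $\KK$ be any category of partitions. It is undecidable whether a finite regular $*$-monoid $*$-embeds in $\KK_n$ for some $n$. It is also undecidable whether it $*$-embeds in $\Pt_X$ for some set $X$.
\end{thm}

\begin{proof}
Each of these classes satisfies condition (i) of Theorem \ref{t:main}, as $\TL\sub\KK\sub\Pt$. Each satisfies (ii) by \eqref{e:PRel}.
\end{proof}

The Wagner-Preston Theorem represents a finite inverse semigroup on a finite set. The analogous statement fails for those regular $*$-monoids that do have a faithful representation by partitions.

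\begin{thm}\label{t:infinite}
There is a finite regular $*$-monoid that $*$-embeds in $\Pt_X$ for a countable set $X$, but does not $*$-embed in $\Pt_n$ for any finite $n$.
\end{thm}

\begin{proof}
Let $\Sy$ have types $T=\{0,1\}$, with $O=\{0\}$ and the single rule $(T,\{1\};\varnothing,\varnothing)$. It has the ordered solution $P=\N$, in which $0$ is the only element of type $0$. Proposition \ref{p:construct} gives a finite $\Sy$-monoid $S\sub\Pt_\Omega$, with $\Omega$ countable. Suppose $S$ $*$-embeds in $\Pt_n$. By \eqref{e:PRel} and Proposition \ref{p:decode}, there are then finitely generated abelian groups with $V_0\ne0$ and $V_0\oplus V_1\cong V_1$. This is impossible.
\end{proof}

\begin{rem}\label{r:zero}
Individual non-embeddable examples are easy to find. Suppose a $*$-subsemigroup $S$ of $\Rel(E)$ has a zero element $z$. For projections $e,f\in S$ we have $K(e)\sub K(ez)=K(fz)\sub D(f)$, so $ef=fe$ by Lemma \ref{l:proj}. Every idempotent $x$ of $S$ is a product $(xx^*)(x^*x)$ of projections, so $S$ is inverse. Combined with the Wagner-Preston Theorem, this shows that a regular $*$-semigroup with zero $*$-embeds in a partition monoid if and only if it is inverse.
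\end{rem}

\subsection{Semigroup embeddings}

Before stating the dichotomy we treat its positive half. The two partitions that appear in the next proof are known in the theory of easy quantum groups as the four block and the fat crossing, and the first two steps are essentially contained in \cite{Weber,RW}. We include a direct argument.

\begin{lemma}\label{l:double}
If a category of partitions $\KK$ is contained in neither $\PB$ nor $\PP$, then $\Pt_n$ embeds in $\KK_{2n}$ for all $n$.
\end{lemma}

\begin{proof}
Encode a partition by a cyclic word, with one letter for each block, by reading the upper row from left to right and then the lower row from right to left. As $\KK$ is closed under rotation, membership of $\KK$ depends only on this word. Suppose $vw\in\KK$, and rotate it to a partition $\alpha$ with upper row $v$. Forming $\alpha\alpha^*$ shows that $v\widetilde v\in\KK$. Here $\widetilde v$ is the reverse of $v$, with fresh letters replacing those that do not occur in $w$. We call this \emph{reflecting} $v$.

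Some word in $\KK$ has a letter occurring at least three times, so it has the form $auaw$ with $a$ occurring in $w$. Reflecting $aua$ gives the cyclic word $aa\,uaa\widetilde u$, and reflecting the initial $aa$ then gives $aaaa\in\KK$. By composing with rotations of $aaaa$, juxtaposed with identities, we may merge the blocks of two neighbouring vertices in any member of $\KK$. We may likewise replace any single occurrence of a letter by three consecutive ones.

Next take a non-planar member of $\KK$, with crossing blocks $a$ and $b$. Merge neighbouring blocks into $a$ or $b$, one at a time, until only these two remain, and then triple every letter. The resulting cyclic word has at least two runs of each letter, and all runs have length at least $3$. Reflecting a factor $ab^la$ gives $a^2b^la^2b^l$. Reflecting a factor $baab$ of this gives $aabbaabb\in\KK$.

Finally, replacing each vertex by two adjacent vertices in the same block defines an embedding $\Pt_n\to\Pt_{2n}$. The monoid $\Pt_n$ is generated by juxtapositions of copies of $\id_1$ with one of three partitions: the crossing in $\Pt_2$, the one-block element of $\Pt_2$, and the rank-zero element of $\Pt_1$ \cite[Section 1]{HR}. The doubles of $\id_1$ and of these three have the words $a^4$, $aabbaabb$, $a^8$ and $aabb$. All four belong to $\KK$, so the image of the embedding is contained in $\KK_{2n}$.
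\end{proof}

\begin{thm}\label{t:Cayley}
Let $\KK$ be a category of partitions.
\begin{enumerate}
\item If $\KK$ is contained in neither $\PB$ nor $\PP$, then every finite semigroup embeds in some $\KK_n$.
\item Otherwise, it is undecidable whether a finite semigroup embeds in some $\KK_n$, and it is undecidable whether it embeds in some sandwich semigroup $\KK_{mn}^\sigma$. This holds even for monoids that admit a regular $*$-structure.
\end{enumerate}
In particular, \textup{(ii)} applies to each of $\B$, $\PB$, $\PP$, $\M$ and $\TL$.
\end{thm}

\begin{proof}
(i). This follows from Cayley's Theorem and Lemma \ref{l:double}, since $\Pt_n$ contains the full transformation monoid of degree $n$.

\pfitem{(ii)} The two problems coincide, by Lemma \ref{l:compare}(ii). Let $\mathscr C$ be the class of finite regular $*$-monoids that embed, as semigroups, in some $\KK_n$. It satisfies condition (i) of Theorem \ref{t:main} because $\TL\sub\KK$. It satisfies condition (ii) by Lemma \ref{l:compare}(i). So $\mathscr C$ is undecidable.
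\end{proof}

\begin{rem}
None of the classes in Theorems \ref{t:WP} and \ref{t:Cayley}(ii) is the class of finite models of a first-order sentence. In particular, none can be defined by finitely many quasi-identities. Theorem \ref{t:main} also applies to any other family of monoids that contains the Temperley-Lieb monoids and embeds in Brauer monoids, such as the annular monoids.

Our results leave room for effective descriptions within restricted classes, as Remark \ref{r:zero} shows. It would be interesting to know whether the embedding problems are decidable for bands, or for completely regular semigroups.
\end{rem}

\end{document}
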